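\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[Vanishing of harmonic $(n-1,1)$-forms]{A short proof of a vanishing result for harmonic $(n-1,1)$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

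\begin{document}

\begin{abstract}
We show that a closed K\"ahler manifold of complex dimension $n \geq 3$ with $(n-1)^2$-positive K\"ahler curvature operator carries no nonzero primitive harmonic $(n-1,1)$-form. This contains a recent theorem of Wink, which assumes $\frac{n^2-n+2}{2}$-positivity for $n \geq 4$ and $\frac{7}{2}$-positivity for $n=3$. The proof rests on one explicit identity for the curvature term of a Bochner--Kodaira formula. It also yields the corresponding rigidity and estimation results.
\end{abstract}

\maketitle

\section*{Introduction}

Positivity of curvature restricts the Hodge numbers of a closed K\"ahler manifold $(M,g)$. The first result of this kind is due to Bochner \cite{Bochner}: if the sum of the lowest $p$ eigenvalues of the Ricci curvature is positive, then $h^{p,0}(M)=0$.

For forms of mixed type one can use the K\"ahler curvature operator $\cR \colon \Lambda^{1,1}_{\R}TM \to \Lambda^{1,1}_{\R}TM$, the restriction of the Riemannian curvature operator to real $(1,1)$-vectors. Let $n$ be the complex dimension of $M$, let $\lambda_1 \leq \ldots \leq \lambda_{n^2}$ be the eigenvalues of $\cR$, and set
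\[
\sigma_k = \lambda_1 + \ldots + \lambda_{\floor{k}} + (k-\floor{k}) \lambda_{\floor{k}+1}.
\]
Then $\cR$ is \emph{$k$-positive} if $\sigma_k>0$ everywhere and \emph{$k$-nonnegative} if $\sigma_k \geq 0$ everywhere. Since $\sigma_k/k$ is nondecreasing in $k$, these conditions become weaker as $k$ grows.

Petersen--Wink \cite{PWHodge} obtained vanishing theorems for all Hodge numbers in terms of $\cR$. Their most restrictive hypothesis for forms of mixed type, $(3-\frac{2}{n})$-positivity, occurs in bidegree $(n-1,1)$. Related results for the Calabi curvature operator are proved in \cite{BNPSW, WangYang}. Recently, Wink \cite{Wink} showed that primitive harmonic $(n-1,1)$-forms already vanish if $\cR$ is $l_n$-positive, where
\[
l_3 = \frac{7}{2} \quad \text{and} \quad l_n = \frac{n^2-n+2}{2} \ \text{ for } n \geq 4.
\]
He deduced that $h^{n-1,1}(M)=0$ if $n \geq 4$ and $\cR$ is $l_n$-positive, or if $n=3$ and $\cR$ is $3$-positive.

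The purpose of this note is to give a simpler proof of these results. It treats all dimensions at once and needs less curvature.

\begin{maintheorem}
\label{ThmHodge}
A closed K\"ahler manifold $M$ of complex dimension $n \geq 3$ with $n(n-2)$-positive K\"ahler curvature operator satisfies $h^{n-1,1}(M)=0$.
\end{maintheorem}

Since $n(n-2)=3$ for $n=3$ and $n(n-2)>l_n$ for $n \geq 4$, this contains \cite[Theorem A]{Wink}. As in \cite{Wink}, the results of Bochner and Petersen--Wink in the other bidegrees then give the following, which is \cite[Theorem B]{Wink}.

\begin{maintheorem}
\label{ThmCPn}
Set $k_3=3$ and $k_n = \min \{ 5-\frac{8}{n}, 4-\frac{2}{n-1} \}$ for $n \geq 4$. A closed K\"ahler manifold of complex dimension $n \geq 3$ with $k_n$-positive K\"ahler curvature operator is a real cohomology $\mathbb{CP}^n$.
\end{maintheorem}

Both theorems come from a statement about primitive forms. We write $P^{n-1,1}M$ for the bundle of primitive $(n-1,1)$-forms and $\mathcal{PH}^{n-1,1}(M)$ for the space of its harmonic sections.

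\begin{maintheorem}
\label{ThmPrimitive}
Let $(M,g)$ be a closed K\"ahler manifold of complex dimension $n \geq 3$ and let $1 \leq k < (n-1)^2$.
\begin{enumerate}
\item If $\cR$ is $(n-1)^2$-positive, then $\mathcal{PH}^{n-1,1}(M)=0$.
\item If $\cR$ is $k$-nonnegative, then all forms in $\mathcal{PH}^{n-1,1}(M)$ are parallel.
\item If $\sigma_k \geq k \kappa$, $\Ric \geq (2n-1)\kappa g$ and $\diam(M)<D$ for some $\kappa \leq 0$ and $D>0$, then
\[
\dim \mathcal{PH}^{n-1,1}(M) \leq \rank P^{n-1,1}M \cdot \exp \left( C \sqrt{-\kappa D^2} \right),
\]
where $C=C(n,k,\kappa D^2)>0$ stays bounded as $\kappa D^2 \to 0$.
\end{enumerate}
\end{maintheorem}

We have $l_n<(n-1)^2$ for every $n \geq 3$, so the choice $k=l_n$ gives all three parts of \cite[Theorem C]{Wink}.

\vspace{2mm}
We now describe the proof and compare it with the one in \cite{Wink}. There, the starting point is the Riemannian Bochner formula. Its curvature term is written as $\tr(\cR \mathcal{A}_\varphi)$, the operator $\mathcal{A}_\varphi$ is computed in a normal form for $\varphi$, and it is then corrected by a $(2,2)$-form. The coefficients of the correction have to solve a system of linear equations and inequalities. For $n \geq 4$ this system is solved with a theorem on the degrees of weighted graphs. For $n=3$ it need not have a solution, and a separate estimate is used.

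We start instead from the Bochner--Kodaira formula that involves only the $(1,0)$-part of $\nabla \varphi$. For a primitive harmonic $(n-1,1)$-form it reads
\[
\| \nabla^{1,0} \varphi \|^2 + \int_M Q(\varphi) = 0.
\]
The key observation, Proposition \ref{KeyIdentity}, is that
\[
Q(\varphi) = |\varphi|^2 \tr \cR - \tr(\cR B), \qquad 0 \leq B \leq |\varphi|^2 \id, \qquad \tr B \leq (2n-1)|\varphi|^2,
\]
for an operator $B$ that can be written down directly. Thus at most $2n-1$ of the $n^2$ eigenvalues of $\cR$ are lost, and $(n-1)^2$ remain. There are no parameters to choose and no cases to distinguish. The constant $l_n$ cannot be improved by a different correction of $\mathcal{A}_\varphi$, see \cite[Example 4.1]{Wink}, so the better constant is due to the change of formula.

Several ingredients are taken from earlier work. The normal form for primitive $(n-1,1)$-forms is the one used in \cite{Wink}, and the idea of redistributing weights by means of the Bianchi identity comes from \cite{WinkThorpe, Wink}. Lemma \ref{Weights} is the eigenvalue estimate underlying \cite{PWBetti, PWHodge}. The Bochner--Kodaira formula is classical, see \cite{Kodaira, CalabiVesentini}, and \cite{WangYang} for a version in all bidegrees. For part (c) we use the standard heat trace method surveyed in \cite{Berard}. No result of \cite{WinkThorpe, Wink} is used in the proofs.

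\section{Preliminaries}

All manifolds are connected, $\| \cdot \|$ is the $L^2$-norm, and $g$ is extended complex bilinearly. Our sign conventions are $R(X,Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}$ and $g(\cR(X \wedge Y), U \wedge W)=g(R(X,Y)W,U)$. For a unitary frame $Z_1, \ldots, Z_n$ of $T^{1,0}M$ with dual frame $Z^1, \ldots, Z^n$ set
\[
R_{i \bar j k \bar l} = g(R(Z_i,\overline{Z_j})Z_k, \overline{Z_l}), \qquad \Ric_{i \bar j} = \sum\nolimits_k R_{i \bar j k \bar k}.
\]
By the Bianchi identity, $R_{i \bar j k \bar l}$ is symmetric in $i,k$ and in $j,l$. Its complex conjugate is $R_{j \bar i l \bar k}$.

The bivectors $E_{ij} = -\sqrt{-1}\, Z_i \wedge \overline{Z_j}$ form a unitary basis of $\Lambda^{1,1}TM$ with $\overline{E_{ij}}=E_{ji}$ and $g(\cR E_{ij}, E_{kl}) = R_{i \bar j k \bar l}$. Hence the $E_{ii}$ together with
\[
E_{ij}^+ = \tfrac{1}{\sqrt{2}} (E_{ij}+E_{ji}), \qquad E_{ij}^- = \tfrac{\sqrt{-1}}{\sqrt{2}} (E_{ij}-E_{ji}) \qquad (i<j)
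\]
are an orthonormal basis of $\Lambda^{1,1}_{\R}TM$. With $K_{ij}=R_{i \bar i j \bar j}=R_{i \bar j j \bar i}$ and $\rho_{ij} = \operatorname{Re} R_{i \bar j i \bar j}$ we have
\begin{equation}
\label{Entries}
g(\cR E_{ii}, E_{jj}) = K_{ij}, \qquad g(\cR E_{ij}^{\pm}, E_{ij}^{\pm}) = K_{ij} \pm \rho_{ij}, \qquad \tr \cR = \sum\nolimits_{i} \Ric_{i \bar i}.
\end{equation}
At a given point, $\{ \Xi_\alpha \}$ denotes an orthonormal basis of $\Lambda^{1,1}_{\R}TM$ with $\cR \Xi_\alpha = \lambda_\alpha \Xi_\alpha$.

\begin{lemma}
\label{Weights}
Let $1 \leq k < n^2$. If $0 \leq w_\alpha \leq m$ for all $\alpha$ and $\sum_\alpha w_\alpha \geq km$, then
\[
\sum\nolimits_\alpha \lambda_\alpha w_\alpha \geq \frac{\sigma_k}{k} \sum\nolimits_\alpha w_\alpha.
\]
\end{lemma}

\begin{proof}
Let $\mu = \lambda_{\floor{k}+1}$. Since $\sigma_k/k \leq \mu$,
\[
\sum_\alpha (\lambda_\alpha - \mu) w_\alpha \geq m \sum_{\alpha \leq \floor{k}} (\lambda_\alpha - \mu) = km \left( \frac{\sigma_k}{k} - \mu \right) \geq \left( \frac{\sigma_k}{k} - \mu \right) \sum_\alpha w_\alpha. \qedhere
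\]
\end{proof}

\section{The Bochner--Kodaira formula on $(n-1,1)$-forms}

Let $\Omega$ be a local $(n,0)$-form of unit length. Every $(n-1,1)$-form can be written as
\[
\varphi = \sum\nolimits_{i,j} a_{ij} \, \iota_{Z_i} \Omega \wedge \overline{Z^j},
\]
and $\varphi \mapsto \Omega \otimes \sum a_{ij} Z_i \otimes Z_j$ is a parallel isometry onto $\Lambda^{n,0}T^*M \otimes T^{1,0}M \otimes T^{1,0}M$. An $n$-form is primitive if and only if its product with the K\"ahler form $\omega = \sqrt{-1} \sum Z^k \wedge \overline{Z^k}$ vanishes. From $Z^k \wedge \iota_{Z_i} \Omega = \delta_{ik} \Omega$ we get
\[
\omega \wedge \varphi = (-1)^{n-1} \sqrt{-1} \sum\nolimits_{i,j} a_{ij} \, \Omega \wedge \overline{Z^i} \wedge \overline{Z^j},
\]
so $\varphi$ is primitive exactly when $a_{ij}=a_{ji}$. For such a form define
\[
Q(\varphi) = |\varphi|^2 \tr \cR - 2 \sum_{i,j,k} \Ric_{i \bar k} a_{ij} \overline{a_{kj}} + \sum_{i,j,k,l} R_{i \bar k j \bar l} \, a_{ij} \overline{a_{kl}}.
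\]
This function does not depend on the choice of the frame or of $\Omega$.

\begin{proposition}
\label{BochnerKodaira}
On a closed K\"ahler manifold, every $\varphi \in \mathcal{PH}^{n-1,1}(M)$ satisfies
\[
\| \nabla^{1,0} \varphi \|^2 + \int_M Q(\varphi) = 0.
\]
\end{proposition}

\begin{proof}
We sum over repeated indices and write $\nabla_k a_{ij}$, $\nabla_{\bar k} a_{ij}$, and so on, for the components of the covariant derivatives of $\varphi$. Since $\varphi$ is closed, both $\partial \varphi = Z^k \wedge \nabla_{Z_k} \varphi$ and $\bar\partial \varphi = \overline{Z^k} \wedge \nabla_{\overline{Z_k}} \varphi$ vanish. As $(a_{ij})$ is symmetric, this means
\begin{equation}
\label{Closed}
\nabla_j a_{ij} = 0 \quad \text{and} \quad \nabla_{\bar l} a_{ij} = \nabla_{\bar j} a_{il}.
\end{equation}
The Ricci identity on $\Lambda^{n,0}T^*M \otimes T^{1,0}M \otimes T^{1,0}M$ is
\begin{equation}
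\label{RicciIdentity}
[\nabla_k, \nabla_{\bar l}] a_{ij} = R_{k \bar l p \bar i} \, a_{pj} + R_{k \bar l p \bar j} \, a_{ip} - \Ric_{k \bar l} a_{ij}.
\end{equation}
If we contract $k$ with $j$, the last two terms cancel. Thus \eqref{Closed} and integration by parts give
\[
\| \nabla^{0,1} \varphi \|^2 = \int_M \nabla_{\bar l} a_{ij} \, \overline{\nabla_{\bar j} a_{il}} = - \int_M [\nabla_j, \nabla_{\bar l}] a_{ij} \, \overline{a_{il}} = - \int_M R_{j \bar l p \bar i} \, a_{pj} \overline{a_{il}}.
\]
Contracting $k$ with $l$ in \eqref{RicciIdentity} instead, we obtain
\[
\| \nabla^{1,0} \varphi \|^2 - \| \nabla^{0,1} \varphi \|^2 = \int_M [\nabla_k, \nabla_{\bar k}] a_{ij} \, \overline{a_{ij}} = \int_M \left( 2 \Ric_{p \bar i} a_{pj} \overline{a_{ij}} - |\varphi|^2 \tr \cR \right).
\]
The claim is the sum of these two equations.
\end{proof}

\section{The curvature term on $(n-1,1)$-forms}

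\begin{proposition}
\label{KeyIdentity}
Let $\varphi$ be a primitive $(n-1,1)$-form. At every point there are numbers $w_\alpha$ with
\[
Q(\varphi) = \sum\nolimits_\alpha \lambda_\alpha w_\alpha, \qquad 0 \leq w_\alpha \leq |\varphi|^2, \qquad \sum\nolimits_\alpha w_\alpha \geq (n-1)^2 |\varphi|^2.
\]
\end{proposition}

\begin{proof}
We may assume $|\varphi|=1$. By the Autonne--Takagi factorization \cite[Corollary 4.4.4]{HornJohnson}, every complex symmetric matrix has the form $U A U^T$ with $U$ unitary and $A$ diagonal and nonnegative. Keeping $\Omega$ fixed, we can therefore choose the frame so that $a_{ij} = a_i \delta_{ij}$ with $a_i \geq 0$ and $\sum a_i^2 = 1$. Then
\begin{align*}
\tr \cR - Q(\varphi) & = 2 \sum_{i,j} a_i^2 K_{ij} - \sum_{i,j} a_i a_j \rho_{ij} \\
& = \sum_{i,j} a_i a_j K_{ij} + \sum_{i<j} (a_i-a_j)^2 (K_{ij}+\rho_{ij}) + \sum_{i<j} (a_i^2+a_j^2)(K_{ij}-\rho_{ij}).
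\end{align*}
Indeed, $\rho_{ii}=K_{ii}$, and in both lines the coefficient of $K_{ii}$ is $a_i^2$, while for $i<j$ the coefficients of $K_{ij}$ and $\rho_{ij}$ are $2(a_i^2+a_j^2)$ and $-2a_ia_j$.

The vectors $H = \sum a_i E_{ii}$, $E_{ij}^+$ and $E_{ij}^-$ are orthonormal. By \eqref{Entries}, the second line equals $\tr(\cR B)$, where $B$ is the self-adjoint operator on $\Lambda^{1,1}_{\R}TM$ with
\[
BH = H, \qquad B E_{ij}^+ = (a_i-a_j)^2 E_{ij}^+, \qquad B E_{ij}^- = (a_i^2+a_j^2) E_{ij}^-
\]
and $B=0$ on the orthogonal complement of these vectors. Since $a_i \geq 0$, we have $(a_i-a_j)^2 \leq a_i^2+a_j^2 \leq 1$. Hence
\[
0 \leq B \leq \id \quad \text{and} \quad \tr B \leq 1 + 2 \sum\nolimits_{i<j} (a_i^2+a_j^2) = 2n-1.
\]
The numbers $w_\alpha = 1 - g(B \Xi_\alpha, \Xi_\alpha)$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPrimitive}]
Let $\varphi \in \mathcal{PH}^{n-1,1}(M)$.

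(a) Proposition \ref{KeyIdentity} and Lemma \ref{Weights} show that $Q(\varphi)>0$ wherever $\varphi \neq 0$. By Proposition \ref{BochnerKodaira}, $\varphi$ vanishes identically.

(b) With (c) in mind, suppose more generally that $\sigma_k \geq k\kappa$ for some $\kappa \leq 0$. To control all of $\nabla \varphi$, we add a small multiple of the usual Weitzenb\"ock formula for harmonic forms,
\begin{equation}
\label{Weitzenboeck}
\| \nabla \varphi \|^2 + \int_M \sum\nolimits_\alpha \lambda_\alpha |\Xi_\alpha \varphi|^2 = 0,
\end{equation}
see \cite{Poor} or \cite[Proposition 1.6]{PWHodge}. Here $\Xi_\alpha \in \Lambda^2 TM \cong \mathfrak{so}(TM)$ acts on forms as a derivation. It has operator norm at most $1$ on $TM$, so $|\Xi_\alpha \varphi| \leq n |\varphi|$.

Define $\varepsilon>0$ by $(1+\varepsilon n^2)k = (n-1)^2$ and set $m = (1+\varepsilon n^2)|\varphi|^2$. The weights $v_\alpha = w_\alpha + \varepsilon |\Xi_\alpha \varphi|^2$ lie in $[0,m]$ and their sum is at least $km$. Lemma \ref{Weights} and $m \leq n^2 |\varphi|^2$ give
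\[
\sum\nolimits_\alpha \lambda_\alpha v_\alpha \geq \kappa \sum\nolimits_\alpha v_\alpha \geq \kappa n^4 |\varphi|^2.
\]
Adding $\varepsilon$ times \eqref{Weitzenboeck} to Proposition \ref{BochnerKodaira}, we conclude that
\begin{equation}
\label{Energy}
\| \nabla \varphi \|^2 \leq -c \kappa \| \varphi \|^2, \qquad c = n^4/\varepsilon.
\end{equation}
For $\kappa=0$ this proves (b).

(c) If $\kappa=0$, the claim follows from (b). Let $\kappa<0$ and $x=\sqrt{-\kappa D^2}$, and let $0=\mu_0<\mu_1 \leq \ldots$ be the eigenvalues of the Laplacian on functions. We use two standard facts.

First, by Hess--Schrader--Uhlenbrock \cite[(1.1)]{HSU}, the connection Laplacian of a metric connection on a Hermitian vector bundle of rank $r$ over $M$ satisfies $\tr e^{-t \nabla^*\nabla} \leq r \sum_{j \geq 0} e^{-t\mu_j}$ for all $t>0$. Second, by Gromov \cite[Appendix C]{Gromov}, see also \cite[Theorem 1.2.1]{HKP}, the bounds on the Ricci curvature and the diameter imply $\mu_j \geq b D^{-2} j^{1/n}$, where $b = b_n^{1+x}$ and $b_n \in (0,1)$ depends only on $n$.

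Let $N = \dim \mathcal{PH}^{n-1,1}(M)$ and $r = \rank P^{n-1,1}M$. By \eqref{Energy} and the min-max principle, $\nabla^*\nabla$ has at least $N$ eigenvalues in $[0,-c\kappa]$ on $P^{n-1,1}M$. With $t=D^2/x$ it follows that
\[
N e^{-cx} \leq r \left( 1 + \int_0^\infty e^{-b s^{1/n}/x} \, ds \right) = r \left( 1 + n! \, (x/b)^n \right) \leq r \, e^{n^2 x/b}.
\]
This is the claim with $C = c + n^2/b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHodge}]
For every unitary frame and $1 \leq p \leq n$,
\[
\sum_{i=1}^p \Ric_{i \bar i} = \sum_{i=1}^p \sum_{j=1}^n g(\cR E_{ij}, \overline{E_{ij}}) \geq \lambda_1 + \ldots + \lambda_{np},
\]
because the middle term is the trace of $\cR$ over a subspace of complex dimension $np$. By Bochner's theorem \cite{Bochner}, $np$-positivity of $\cR$ thus implies $h^{p,0}(M)=0$. In our situation this gives $h^{n-2,0}(M)=0$. As $n(n-2)<(n-1)^2$, Theorem \ref{ThmPrimitive} (a) applies as well, and the Lefschetz decomposition yields
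\[
h^{n-1,1}(M) = \dim \mathcal{PH}^{n-1,1}(M) + h^{n-2,0}(M) = 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCPn}]
By the Lefschetz decomposition and conjugation, we have to rule out primitive harmonic $(p,q)$-forms with $p \geq q$ and $1 \leq p+q \leq n$. Since $k_n \leq n$, the case $q=0$ follows from Bochner's theorem as above, and the case $(p,q)=(n-1,1)$ from Theorem \ref{ThmPrimitive} (a). In the remaining cases we apply \cite[Theorem B]{PWHodge}, by which primitive harmonic $(p,q)$-forms vanish if $\cR$ is $C^{p,q}$-positive, where
\[
C^{p,q} = n+1-(p+q)+\frac{2pq}{p+q}.
\]
For $q \geq 1$ we have $C^{p,q} \geq 4$ if $p+q \leq n-2$, and $C^{p,q} \geq 4-\frac{2}{n-1}$ if $p+q=n-1$. If $p+q=n$ and $q \geq 2$, then $n \geq 4$ and $C^{p,q} \geq 5-\frac{8}{n}$. In each case $C^{p,q} \geq k_n$.
\end{proof}

\section{An example}

The number $(n-1)^2$ is optimal for the pointwise positivity of $Q$. We make no claim that it is optimal in Theorem \ref{ThmPrimitive}.

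\begin{example}
For $h \geq 1$ consider the algebraic K\"ahler curvature tensor whose only nonzero components, up to symmetries, are $R_{1 \bar 1 1 \bar 1}=h$ and $R_{1 \bar 1 j \bar j}=1$ for $j \geq 2$. For $\varphi = \iota_{Z_1} \Omega \wedge \overline{Z^1}$ we have $Q(\varphi) = \sum_{i,j \geq 2} K_{ij} = 0$.

The operator $\cR$ is the identity on the span of the $E_{1j}^{\pm}$. On the span of $E_{11}$ and $\sum_{j \geq 2} E_{jj}$ its eigenvalues are the roots of $\lambda^2 - h\lambda - (n-1)$, one larger than $h$ and one in $(-\frac{n-1}{h},0)$. The remaining $(n-1)^2-1$ eigenvalues are zero. Hence, for any given $k$ with $(n-1)^2 < k < n^2$, the operator $\cR$ is $k$-positive once $h$ is large.
\end{example}

\end{document}
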